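\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ex}[theorem]{Example}

\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\def\depth{\operatorname{depth}}

\title[Hilbert functions of three-generated ideals]{Hilbert functions of three-generated ideals in plane monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert function of a two-generated ideal of finite colength in a one-dimensional Cohen--Macaulay local ring is known to be non-decreasing. We settle the case of three generators for plane monomial curves. The Hilbert function is always non-decreasing if the generators are monomials, and it can decrease at arbitrarily many consecutive steps if they are not. We also show that it can decrease for ideals generated by five monomials.
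\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper proves that certain Hilbert functions are non-decreasing, with no assumption on the depth of the associated graded ring. The method is to move the exponents of a monomial ideal until one of its powers loses a generator. We first fix the notation. Let $(A,\fkm)$ be a one-dimensional Cohen--Macaulay local ring and $I$ an $\fkm$-primary ideal. We write $\ell_A(*)$ for the length, $\mu(*)$ for the minimal number of generators, and $\calG(I)=\bigoplus_{n\ge0}I^n/I^{n+1}$ for the associated graded ring. The {\it Hilbert function} of $I$ is
\[
H_I(n)=\ell_A(I^n/I^{n+1})\qquad (n\ge 0).
\]
For a field $k$ and positive integers $a,b$, set
\[
A_{a,b}=k[[X,Y]]/(X^b-Y^a),
\]
and let $x,y$ be the images of $X,Y$. If $a$ and $b$ are coprime, then $A_{a,b}=k[[t^a,t^b]]$ with $x=t^a$ and $y=t^b$. For a finite set $F\subseteq\bbN^2$, let $I_F=(x^{p_1}y^{p_2}\mid (p_1,p_2)\in F)$. Our main result is the following.

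\begin{theorem}\label{thm1}
Let $I$ be a proper ideal of $A_{a,b}$ of one of the following forms.
\begin{enumerate}[{\rm (a)}]
\item $I$ is generated by three monomials in $x$ and $y$.
\item $I=I_F$, where $F\subseteq\bbN^2$ is the union of two nonempty finite arithmetic progressions with the same difference.
\end{enumerate}
Then $H_I(n-1)\le H_I(n)$ for all $n\ge1$.
\end{theorem}

If $\depth\calG(I)>0$, then $H_I$ is non-decreasing. What happens in depth zero is a problem that goes back to Sally \cite{S}. For the maximal ideal, the first decreasing Hilbert function was found by Herzog and Waldi \cite{HW}, and further examples were built from points in generic position by Orecchia \cite{O} and by Gupta and Roberts \cite{GR}. The positive results closest to ours are due to Elias and Puthenpurakal; see also \cite{P2} for modules.

\begin{fact}\label{known}
Let $(A,\fkm)$ be a one-dimensional Cohen--Macaulay local ring.
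\begin{enumerate}[{\rm (a)}]
\item (\cite{E}) If $A$ contains a field and $\mu(\fkm)\le3$, then $H_\fkm$ is non-decreasing.
\item (\cite{P1}) If $I$ is an $\fkm$-primary ideal with $\mu(I)\le2$, then $H_I$ is non-decreasing.
\end{enumerate}
\end{fact}

The first case that Fact \ref{known} leaves undecided is that of a three-generated ideal in a ring of embedding dimension two. Theorem \ref{thm1} answers it for monomial ideals in plane monomial curves. Our second result shows that the answer is different for other ideals in the same rings.

\begin{theorem}\label{thm2}
The following assertions hold.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $\operatorname{char}k=0$. For every $q\ge1$, there are integers $a\ge2$ and $n\ge0$ and a three-generated ideal $I$ of $k[[t^a,t^{a+1}]]$ with
\[
H_I(n)>H_I(n+1)>\cdots>H_I(n+q).
\]
\item Over every field $k$, there are an integer $a\ge 2$ and an ideal $I$ of $k[[t^a,t^{a+1}]]$ generated by five monomials with $H_I(7)>H_I(8)$.
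\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm1} combines two known ideas. The first, due to Eakin and Sathaye \cite{ES}, is that a power with few generators forces a reduction with few generators. This settles the ideals for which $\mu(I^n)$ is smaller than expected. The second is to move points along parallel lines and use convexity, as in the linear parameter systems of Rogers and Shephard \cite{RS}. We move the exponents of $I$ so that $H_I(n)-H_I(n-1)$ becomes a concave function on an interval whose two endpoints are covered by the first idea. The endpoints correspond to ideals in other rings $A_{a',b'}$, which need not be domains. This is why we do not require $a$ and $b$ to be coprime.

Two related problems are not settled here. We do not know whether Theorem \ref{thm1} holds for all ideals generated by four monomials. We also do not decide whether the maximal ideal of every numerical semigroup ring of embedding dimension four has a non-decreasing Hilbert function; see \cite{MS} for problems of this kind.

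Section \ref{section2} constructs the deformation and proves Theorem \ref{thm1}. Section \ref{section3} applies the theorem to numerical semigroup rings and gives the examples that prove Theorem \ref{thm2}.

\section{Deformation of monomial ideals}\label{section2}

In this section we extend the colength of a monomial ideal to real exponents and study how it varies.

\begin{setting}\label{setting}
For real numbers $a,b>0$ and a nonempty finite set $F\subseteq\bbR^2$, define
\[
f_F(z)=\min_{(p_1,p_2)\in F}\left(p_1+b\left\lceil\frac{p_2-z}{a}\right\rceil\right)
\quad\text{and}\quad
L_{a,b}(F)=\int_0^a f_F(z)\,dz.
\]
Let $F_n$ be the set of sums of $n$ elements of $F$, repetitions allowed, with $F_0=\{(0,0)\}$. For $n\ge1$, set
\[
D^n_{a,b}(F)=L_{a,b}(F_{n+1})-2L_{a,b}(F_n)+L_{a,b}(F_{n-1}).
\]
Fix integers $r\ge1$ and $s\ge0$, and let
\[
P=\{(i,0)\mid 0\le i\le r\}\cup\{(i,1)\mid 0\le i\le s\}\subseteq\bbZ^2.
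\]
For $w,u,v\in\bbR^2$, set $F(w,u,v)=\{w+iu+jv\mid (i,j)\in P\}$. Thus
\[
F(w,u,v)_n=\{nw+iu+jv\mid (i,j)\in P_n\}.
\]
\end{setting}

\begin{rem}\label{rem}
\begin{enumerate}[{\rm (a)}]
\item $D^n_{ca,cb}(\{cp\mid p\in F\})=c^2D^n_{a,b}(F)$ for all $c>0$.
\item $D^n_{a,b}(F+p)=D^n_{a,b}(F)$ for all $p\in\bbR^2$.
\item $D^n_{a,b}(F)$ depends continuously on $a$, $b$, and the points of $F$.
\item If $a$ and the second coordinates of the points of $F$ are integers, then $L_{a,b}(F)=\sum_{z=0}^{a-1}f_F(z)$.
\end{enumerate}
\end{rem}

\begin{proof}
(a): Substitute $cz$ for $z$ in the integral.

(b): We have $f_{F+p}(z)=p_1+f_F(z-p_2)$, and the function $f_F(z)+bz/a$ has period $a$. Hence $L_{a,b}(F+p)=L_{a,b}(F)+ap_1+bp_2$. Since $(F+p)_m=F_m+mp$, the translation changes $L_{a,b}(F_m)$ by a linear function of $m$.

(c): Consider a convergent sequence of data. The integrands are uniformly bounded on bounded intervals. They converge at every $z$ such that $(p_2-z)/a\notin\bbZ$ for all points $p$ of the limit set. The assertion follows by dominated convergence.

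(d): In this case $f_F$ is constant on $[z,z+1)$ for each integer $z$.
\end{proof}

The function $f_F$ records the shifts in a decomposition of $I_F$ into modules of rank one over $k[[x]]$.

\begin{lemma}\label{colength}
Let $a,b$ be positive integers, $A=A_{a,b}$, and $F\subseteq\bbN^2$ a nonempty finite set. Then
\[
I_F=\bigoplus_{z=0}^{a-1}x^{f_F(z)}k[[x]]\,y^z
\quad\text{and}\quad
\ell_A(A/I_F)=L_{a,b}(F).
\]
In particular, if $I=I_F$ is proper, then $H_I(n)-H_I(n-1)=D^n_{a,b}(F)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The ring $A$ is a free $k[[x]]$-module with basis $1,y,\dots,y^{a-1}$. Hence the ideal $(x^{p_1}y^{p_2})$ is generated over $k[[x]]$ by the monomials $x^{p_1}y^{l}$ with $p_2\le l<p_2+a$. For each $0\le z<a$, exactly one such $l$ is congruent to $z$ modulo $a$, namely $l=z+ca$ with $c=\lceil(p_2-z)/a\rceil\ge0$. The corresponding monomial equals $x^{p_1+cb}y^z$. Summing over $p\in F$ gives the decomposition, and the formula for the colength follows from Remark \ref{rem}(d). The last assertion holds because $I^m=I_{F_m}$ for all $m\ge0$.
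\end{proof}

The next lemma is a variant, for rational normal scrolls, of the theorem of Eakin and Sathaye.

\begin{lemma}{\rm (cf. \cite{ES})}\label{ES}
Let $a,b$ be positive integers and $w,u,v\in\bbZ^2$. Suppose that $F=F(w,u,v)$ is contained in $\bbN^2\setminus\{(0,0)\}$, and set $I=I_F\subseteq A=A_{a,b}$. If $n\ge1$ and $\mu(I^n)<|P_n|$, then $D^n_{a,b}(F)\ge0$.
\end{lemma}

\begin{proof}
The ideals $I^n$ and $\fkm I^n$ are monomial, so $\mu(I^n)$ does not depend on $k$ by Lemma \ref{colength}. We may therefore assume that $k$ is infinite.

Let $B=k[U^iV^jW\mid (i,j)\in P]\subseteq k[U,V,W]$, graded by the degree in $W$. For $m\ge0$ we have
\[
P_m=\{(i,j)\in\bbZ^2\mid 0\le j\le m,\ 0\le i\le (m-j)r+js\}.
\]
Thus $B$ is the semigroup ring of all the lattice points of a three-dimensional rational cone. It is a Cohen--Macaulay domain by Hochster's theorem (\cite[Theorem 6.3.5]{BH}). Since $|P_m|=(r+s)\binom{m+1}{2}+m+1$, its Hilbert series is
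\[
\frac{1+(r+s-1)T}{(1-T)^3}.
\]
Send $U^iV^jW^m$ to the monomial of $A$ with exponent $mw+iu+jv$. This defines a graded homomorphism $\varphi\colon B\to\bigoplus_{m\ge0}I^m$ of $k$-algebras, and the induced map
\[
\overline{\varphi}\colon B\longrightarrow\bigoplus_{m\ge0}I^m/\fkm I^m
\]
is surjective. By the assumption on $\mu(I^n)$, there is $0\ne g\in B_n$ with $\overline{\varphi}(g)=0$.

The space $\varphi(B_1)$ contains a monomial, which is a non-zerodivisor of $A$. Since $k$ is infinite, we can therefore choose $h_1,h_2\in B_1$ such that $g,h_1,h_2$ is a system of parameters of $B$ and $c_1=\varphi(h_1)$ is a non-zerodivisor of $A$. Set $c_2=\varphi(h_2)$. The sequence $g,h_1,h_2$ is regular, so $B/(g,h_1,h_2)$ has Hilbert series
\[
\bigl(1+(r+s-1)T\bigr)\bigl(1+T+\cdots+T^{n-1}\bigr).
\]
In particular, this ring vanishes in degree $n+1$. Applying $\overline{\varphi}$ and Nakayama's lemma, we obtain $I^{n+1}=(c_1,c_2)I^n$. Hence multiplication by $c_2$ induces a surjection
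\[
I^n/c_1I^{n-1}\longrightarrow I^{n+1}/c_1I^n.
\]
For every $m\ge0$ we have $\ell_A(I^m/c_1I^m)=\ell_A(A/c_1A)$, and so
\[
H_I(m)=\ell_A(A/c_1A)-\ell_A(I^{m+1}/c_1I^m).
\]
It follows that $H_I(n)\ge H_I(n-1)$. By Lemma \ref{colength}, this is the assertion.
\end{proof}

We now remove the assumption on $\mu(I^n)$.

\begin{proposition}\label{key}
We have $D^n_{a,b}(F(w,u,v))\ge0$ for all real numbers $a,b>0$, all $w,u,v\in\bbR^2$, and all $n\ge1$.
\end{proposition}

\begin{proof}
Fix $n\ge1$. We call the data $(a,b,w,u,v)$ {\it tied} if there are distinct elements $(i,j),(i',j')\in P_n$ with
\begin{equation}\label{tie}
(i-i')u_1+(j-j')v_1\in b\bbZ.
\end{equation}

We first prove the assertion for tied data with rational entries. Condition \eqref{tie} is preserved when all the data are multiplied by a positive number, and it does not involve $w$. By Remark \ref{rem}(a) and (b), we may assume that the entries are integers and that $F=F(w,u,v)\subseteq\bbN^2\setminus\{(0,0)\}$. The ideal $I_F^n$ of $A_{a,b}$ is generated by a family of monomials indexed by $P_n$. Let $x^{p_1}y^{p_2}$ and $x^{p_1'}y^{p_2'}$ be the members indexed by $(i,j)$ and $(i',j')$. After interchanging them if necessary, \eqref{tie} says that $p_1=p_1'+cb$ for an integer $c\ge0$. Then
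\[
x^{p_1}y^{p_2}=x^{p_1'}y^{p_2+ca},
\]
so one of the two monomials divides the other. Hence $\mu(I_F^n)<|P_n|$, and Lemma \ref{ES} applies.

Next, suppose that the entries are integers and that the data are not tied. For $\theta\in\bbR$, set
\[
u(\theta)=(u_1+\theta,u_2)\quad\text{and}\quad
\Lambda_m(\theta)=L_{a,b}\bigl(F(w,u(\theta),v)_m\bigr).
\]
By Remark \ref{rem}(d),
\begin{equation}\label{min}
\Lambda_m(\theta)=\sum_{z=0}^{a-1}\ \min_{(i,j)\in P_m}\lambda^{m,z}_{i,j}(\theta),
\end{equation}
where
\[
\lambda^{m,z}_{i,j}(\theta)=mw_1+i(u_1+\theta)+jv_1+b\left\lceil\frac{mw_2+iu_2+jv_2-z}{a}\right\rceil.
\]
Each $\lambda^{m,z}_{i,j}$ is an affine function of $\theta$. Therefore $\Lambda_m$ is concave on $\bbR$ for every $m\ge0$.

Let $\Theta$ be the set of $\theta$ for which $(a,b,w,u(\theta),v)$ is tied. By assumption, $0\notin\Theta$. A pair of distinct elements of $P_n$ with $i=i'$ contributes nothing to $\Theta$, because the condition for that pair does not depend on $\theta$. A pair with $i\ne i'$ contributes an arithmetic progression of rational numbers that is infinite in both directions. Such a pair exists, since $(0,0),(1,0)\in P_n$. Hence there are rational numbers $\theta_-<0<\theta_+$ in $\Theta$ such that the open interval $(\theta_-,\theta_+)$ does not meet $\Theta$.

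Fix $z$. If $\lambda^{n,z}_{i,j}(\theta)=\lambda^{n,z}_{i',j'}(\theta)$ for distinct $(i,j),(i',j')\in P_n$, then $\theta\in\Theta$. Thus, for $m=n$, each minimum in \eqref{min} is attained by one and the same index throughout $(\theta_-,\theta_+)$. Consequently $\Lambda_n$ is affine on $[\theta_-,\theta_+]$, and
\[
\Delta=\Lambda_{n+1}-2\Lambda_n+\Lambda_{n-1}
\]
is concave on this interval. The data at $\theta_-$ and $\theta_+$ are rational and tied, so $\Delta(\theta_\pm)\ge0$ by the first part of the proof. We conclude that
\[
D^n_{a,b}(F(w,u,v))=\Delta(0)\ge\min\{\Delta(\theta_-),\Delta(\theta_+)\}\ge0.
\]

The assertion is now proved for all data with integer entries. It follows for rational entries by Remark \ref{rem}(a), and for real entries by Remark \ref{rem}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Three points of $\bbN^2$ form the union of a progression with two terms and a progression with one term, so (a) is a special case of (b).

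In case (b), if one of the two progressions has at least two terms, then $F=F(w,u,v)$ for suitable $r\ge1$, $s\ge0$, and $w,u,v\in\bbZ^2$. If both have one term, the same holds with $r=1$, $s=0$, and $u=(0,0)$. Lemma \ref{colength} and Proposition \ref{key} give $H_I(n)-H_I(n-1)=D^n_{a,b}(F)\ge0$.
\end{proof}

Because Proposition \ref{key} allows real exponents, it also says something about the distribution of the values of a linear form modulo one.

\begin{corollary}\label{gaps}
Let $\alpha,\beta\in\bbR$. For $n\ge0$, the points $i\alpha+j\beta$ with $i,j\in\bbN$ and $i+j\le n$ divide the circle $\bbR/\bbZ$ into arcs. Let $\Psi(n)$ be the sum of the squares of the lengths of these arcs. Then
\[
\Psi(n-1)+\Psi(n+1)\ge2\Psi(n)\quad\text{for all $n\ge1$.}
\]
\end{corollary}

\begin{proof}
Take $a=b=1$ and $F=\{(0,0),(-\alpha,\alpha),(-\beta,\beta)\}$. The number $z-\gamma+\lceil\gamma-z\rceil$ is the fractional part of $z-\gamma$. Hence $f_{F_n}(z)+z$ is the distance from $z$ back to the initial point of the arc containing it. Integrating over $[0,1]$ gives $L_{1,1}(F_n)+\frac12=\frac12\Psi(n)$. Now apply Proposition \ref{key} with $r=1$ and $s=0$.
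\end{proof}

\section{Application to numerical semigroup rings}\label{section3}

In this section, $\langle a,b\rangle$ denotes the numerical semigroup generated by coprime integers $a,b\ge2$, and $V=k[[t]]$. We will use the fact that $\langle a,a+1\rangle$ contains every integer $\ge a(a-1)$.

Theorem \ref{thm1} gives a class of numerical semigroup rings, of unbounded embedding dimension, whose maximal ideals have non-decreasing Hilbert functions.

\begin{corollary}\label{semigroup}
Let $e_0,e_1,e_2$ be nonzero elements of $\langle a,b\rangle$, and set
\[
S=\{0\}\cup\bigl(\{e_0,e_1,e_2\}+\langle a,b\rangle\bigr).
\]
Then the Hilbert function of the maximal ideal of $k[[S]]$ is non-decreasing.
\end{corollary}

\begin{proof}
Let $I=(t^{e_0},t^{e_1},t^{e_2})\subseteq k[[t^a,t^b]]$. Then $k[[S]]=k+I$ has maximal ideal $I$. Its Hilbert function is $1$ in degree zero and $\dim_kI^n/I^{n+1}=H_I(n)\ge1$ in degree $n\ge1$. Apply Theorem \ref{thm1}.
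\end{proof}

The next example shows that neither the depth of the associated graded ring nor Lemma \ref{ES} alone accounts for these results.

\begin{ex}\label{ex1}
Let $q\ge4$, $a>q^2$, and $e=a(a-1)$. Let $I=(t^e,t^{e+1},t^{e+q})\subseteq A=k[[t^a,t^{a+1}]]$.
\begin{enumerate}[{\rm (a)}]
\item $\mu(I^n)=\binom{n+2}{2}$ for all $n<q$.
\item Both $\calG(I)$ and the associated graded ring of the maximal ideal of $k+I$ have depth zero.
\end{enumerate}
\end{ex}

\begin{proof}
(a): For $n<q$, the integers $i+qj$ with $i,j\ge0$ and $i+j\le n$ are distinct and less than $a$. Hence none of the monomials $t^{ne+i+qj}$ divides another in $A$.

(b): In both rings, $t^e$ generates a reduction of $I$, so its initial form is a homogeneous parameter of the associated graded ring. It is a zerodivisor on the first of these rings, because $t^{e+2}\in A\setminus I$ and $t^e\cdot t^{e+2}\in I^2$. It is a zerodivisor on the second, because $t^{2e+3}\in I\setminus I^2$ and $t^e\cdot t^{2e+3}\in I^3$.
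\end{proof}

We turn to Theorem \ref{thm2}. The next example adapts the use of points in generic position in \cite{GR,O} to a single branch.

\begin{ex}\label{ex2}
Suppose that $\operatorname{char}k=0$. Let $m\ge4$, $a=(m+1)(m+2)$, $e=a(a-1)$, and $\sigma=1+t$. Let
\[
I=(t^e,\ t^e\sigma^2,\ t^e\sigma^{2a})\subseteq A=k[[t^a,t^{a+1}]].
\]
Then $H_I(n)=e-n-2$ for all $n\ge m$ such that $\binom{n+3}{2}\le a$.
\end{ex}

\begin{proof}
The generators of $I$ lie in $A$ because $t^eV\subseteq A$.

We first observe that, for distinct $d_1,\dots,d_a\in\bbN$, the elements $\sigma^{d_1},\dots,\sigma^{d_a}$ form a basis of $V/t^aV$. Indeed, their coefficient matrix has the entries $\binom{d_i}{l}$ with $1\le i\le a$ and $0\le l<a$. Its determinant is a nonzero rational multiple of a Vandermonde determinant.

Let $W_n$ be the $k$-span of the elements $\sigma^{2i+2aj}$ with $i,j\ge0$ and $i+j\le n$. Then $I^n=t^{ne}AW_n$. For $n<a$, these $\binom{n+2}{2}$ exponents are distinct and even. Therefore
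\[
W_m+tW_m=W_m+\sigma W_m
\]
is spanned by $2\binom{m+2}{2}=a$ distinct powers of $\sigma$, and it maps onto $V/t^aV$. Since $AW_m$ contains $t^a(W_m+tW_m)$, Nakayama's lemma over $k[[t^a]]$ gives $t^aV\subseteq AW_m$.

As $A\subseteq k+t^aV$, it follows that $AW_n=W_n+t^aV$ for all $n\ge m$. If in addition $\binom{n+2}{2}\le a$, then the first observation gives
\[
\ell_A(V/I^n)=ne+a-\binom{n+2}{2}.
\]
Subtracting the value at $n$ from the value at $n+1$ proves the assertion.
\end{proof}

In the last example, the first four generators have the form allowed in Theorem \ref{thm1}(b). The failure comes from a single additional monomial.

\begin{ex}\label{ex3}
For $N\ge1$, let $A=k[[t^{110N},t^{110N+1}]]$, $x=t^{110N}$, $y=t^{110N+1}$, and
\[
I=(x^{23N},\ x^{20N}y^{3N},\ x^{3N}y^{20N},\ y^{23N},\ x^{22N}y^{2N}).
\]
Then $\bigl(H_I(8)-H_I(7)\bigr)/N^2$ tends to $-2$ as $N\to\infty$.
\end{ex}

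\begin{proof}
Set $F=\{(23,0),(20,3),(3,20),(0,23),(22,2)\}$. By Lemma \ref{colength} and Remark \ref{rem}(a),
\[
H_I(8)-H_I(7)=N^2D^8_{110,\,110+1/N}(F).
\]
By Remark \ref{rem}(c), it suffices to show that $D^8_{110,110}(F)=-2$. So let $a=b=110$ from now on.

For an integer $c$, let $[c]\in\{0,\dots,109\}$ be its residue modulo $110$. A point $p\in F_n$ satisfies $p_1+p_2=23n+\delta(p)$, where $\delta(p)$ is the number of summands of $p$ equal to $(22,2)$. Hence, for an integer $z$,
\[
f_{F_n}(z)=23n-z+\varepsilon_n(z),\qquad\text{where}\quad
\varepsilon_n(z)=\min_{p\in F_n}\bigl(\delta(p)+[z-p_2]\bigr).
\]
Set $C_n=\{3i+20j\mid 0\le i,j\le n\}$. The second coordinates of the points of $F_n$ with $\delta(p)=0$ form the set $C_n$, and those of the points with $\delta(p)=1$ form the set $C_{n-1}+2$. Thus $\varepsilon_n(z)=0$ if and only if $z$ is congruent modulo $110$ to an element of $C_n$. Moreover, $\varepsilon_n(z)\le1$ if $z$ belongs to $C_{n-1}+\{0,1,2\}$. Since
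\[
C_6+\{0,1,2\}=\{0,1,\dots,140\},
\]
we have $\varepsilon_n(z)\le1$ for all $n\ge7$ and $0\le z\le109$.

We claim that $C_n$ represents $(n+1)^2$ distinct residues modulo $110$ when $n\le9$. Suppose that $3i+20j\equiv0\pmod{110}$ with $|i|,|j|\le9$. Reducing modulo $10$ gives $i=0$, and then reducing modulo $11$ gives $j=0$. This proves the claim.

By Remark \ref{rem}(d), we obtain
\[
L_{110,110}(F_n)=110\cdot23n-\binom{110}{2}+110-(n+1)^2\qquad\text{for $n=7,8,9$.}
\]
Therefore $D^8_{110,110}(F)=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a): Given $q$, choose $m\ge4$ so large that $\binom{m+q+3}{2}\le(m+1)(m+2)$. The ideal of Example \ref{ex2} then satisfies $H_I(m)>H_I(m+1)>\cdots>H_I(m+q)$.

(b): Take $N$ sufficiently large in Example \ref{ex3}.
\end{proof}

\end{document}
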